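\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Self-similar blow-up from smooth data for gSQG]{Self-similar blow-up from smooth data for generalized SQG with infinite energy}
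\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $\alpha\in(0,1)$, Hou, Qin, Sire and Wu constructed a self-similar blow-up solution $\theta=y\,\omega(x,t)$ of the generalized SQG equation on $\R^2$. Its profile has a corner, so the solution is never smooth. We show that smooth solutions blow up too. For every $\alpha\in(0,1)$, blow-up occurs for all smooth, compactly supported, odd $\omega_0$ that are nonpositive for $x>0$ and have nonzero slope at the origin. For $\alpha\le\frac34$ it always occurs at the self-similar rate. For every $\alpha\in(0,1)$, the profile is stable in finite codimension and is the blow-up limit of smooth solutions. For small $\alpha$ it is the blow-up limit for all the data above.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite-time blow-up for the inviscid generalized surface quasi-geostrophic (gSQG) equation on $\R^2$,
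\begin{equation}\label{eq:gSQG}
\partial_t\theta+\mathbf u\cdot\nabla\theta=0,\qquad \mathbf u=\nabla^\perp(-\Delta)^{\alpha-1}\theta,\qquad \alpha\in(0,1),
\end{equation}
in the infinite-energy class $\theta=y\,\omega(x,t)$. We interpret the Biot--Savart law as in \cite[Section 2.1]{HQSW}. Then $\mathbf u=(u,-yu_x)$, and \eqref{eq:gSQG} is equivalent to
\begin{equation}\label{eq:1D}
\omega_t+u\omega_x=u_x\omega,\qquad u=-(-\partial_x^2)^{\alpha-1}\omega .
\end{equation}
For $\alpha=\frac12$ this is the De Gregorio model. For $\alpha>\frac12$ the stretching term loses derivatives.

Hou, Qin, Sire and Wu \cite[Theorem 1.1]{HQSW} proved that for each $\alpha\in(0,1)$ there is a solution
\[
\theta=-xy\,f_*\big(x/\lambda_T(t)\big),\qquad \lambda_T(t):=(T-t)^{-\frac1{2-2\alpha}},
\]
where $f_*$ is even, nonnegative, non-increasing on $[0,\infty)$, equal to $1$ at the origin, and has compact support $[-L_*,L_*]$. The profile has corners at $\pm L_*$ (Proposition \ref{prop:profile}). Their theorem therefore does not decide whether any smooth solution blows up, nor whether $f_*$ describes other solutions.

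\subsection{Main results}
Let
\[
\calC:=\{\omega_0\in C_c^\infty(\R):\ \omega_0\text{ is odd},\ \omega_0\le0\text{ on }(0,\infty),\ \omega_0'(0)=-1\}.
\]
Any negative slope is reduced to $-1$ by rescaling amplitude and time. We write $T$ for the lifespan of the smooth solution. The first theorem needs no monotonicity and no closeness to $f_*$.

\begin{theorem}[Blow-up for all data]\label{thm:all}
Let $\alpha\in(0,1)$ and $\omega_0\in\calC$. Then $T<\infty$. If $\alpha\le\frac34$, there is $C=C(\alpha,\omega_0)$ such that for $0\le t<T$:
\begin{enumerate}
\item $C^{-1}\le (T-t)\,u_x(0,t)\le C$.
\item $C^{-1}\lambda_T(t)^2\le\|\omega(t)\|_{L^1}\le C\lambda_T(t)^2$.
\item $\int_0^{\rho\lambda_T(t)}\big|1+\frac{\omega(x,t)}x\big|\frac{\mathrm dx}{x}\le C\rho^{3/2}$ for $0<\rho\le C^{-1}$.
\end{enumerate}
If $\alpha>\frac34$, the upper bounds in (1) and (2) hold, and the other bounds hold whenever $\|\omega(t)\|_{L^1}$ is unbounded.
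\end{theorem}

The second theorem shows that smooth solutions attain the profile itself, in the whole range of $\alpha$.

\begin{theorem}[Smooth data with profile $f_*$]\label{thm:stable}
Let $\alpha\in(0,1)$. There are $p\in(1,\frac32)$, constants $\eps_*,\nu,C>0$, and a finite-dimensional space $\calE\subset C_c^\infty(-L_*,L_*)$ of even functions vanishing at $0$, with the following property. Let $f^\flat\in C^\infty(\R)$ be even and supported in $[-L_*,L_*]$, with $f^\flat(0)=1$ and $\eps:=\|f^\flat-f_*\|_{H^p}\le\eps_*$. Then there is $e\in\calE$ with $\|e\|_{H^p}\le C\eps$ such that the smooth solution of \eqref{eq:gSQG} with $\theta_0=-xy\,(f^\flat+e)(x)$ has $T<\infty$ and
\begin{equation}\label{eq:conv}
\sup_{xy\ne0}\Big|\frac{\theta(x,y,t)}{-xy}-f_*\Big(\frac{x}{\lambda_T(t)}\Big)\Big|\le C(T-t)^\nu .
\end{equation}
In particular, \eqref{eq:conv} holds for some $\omega_0\in\calC$.
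\end{theorem}

\begin{theorem}[Universality for small $\alpha$]\label{thm:univ}
There is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$ and every $\omega_0\in\calC$, the left side of \eqref{eq:conv} tends to $0$ as $t\to T$.
\end{theorem}

The natural goal is Theorem \ref{thm:univ} for all $\alpha\in(0,1)$, and we do not reach it. The main obstacle is the inequality in Proposition \ref{prop:ineq}, which we prove only for small $\alpha$, without computing $\alpha_0$. We do not determine the codimension in Theorem \ref{thm:stable}. For $\alpha>\frac34$ we do not exclude that some solutions lose smoothness while $\|\omega\|_{L^1}$ is still bounded. The half-plane model of \cite{HQSW} is not considered here.

\subsection{Our contributions}
Put $f=-\omega/x$. The proofs of Theorems \ref{thm:all} and \ref{thm:univ} rest on the functionals
\[
\int_0^\infty x^{-\beta}\,\frac{(f-h)^2}{f}\,\frac{\mathrm dx}{x},
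\]
optimized over dilations of a reference function $h$. They are useful for two reasons. The measure $\mathrm dx/\omega$ is transported by the flow, and the logarithmic mass of $f$ loses a positive definite quadratic form. When $h$ is a step function, they give length scales that remain comparable up to the blow-up time. When $h=f_*$ and $\alpha$ is small, they give a Lyapunov functional for arbitrary data in $\calC$.

For Theorem \ref{thm:stable} we measure perturbations of $f$ in $H^p$ with $p$ slightly below $\frac32$. This norm is weak enough to let us smooth the corner, and strong enough to propagate smoothness for every $\alpha<1$. It is damped at leading order without any weight.

\subsection{Related work}
The ansatz $\theta=y\,\omega$ for SQG appears in Castro and C\'ordoba \cite{CC}. For $\alpha=\frac12$, Chen, Hou and Huang \cite{CHH} proved with computer assistance that the profile is stable, and obtained blow-up for smooth data close to it. Huang, Tong and Wei \cite{HTW} identified that profile as a leading eigenfunction. Uniqueness of the profile for general $\alpha$ is a case of uniqueness for the fractional plasma problem \cite{CGHMV}, and we claim no novelty for it.

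The work closest to Theorem \ref{thm:stable} is that of Huang and Li \cite{HL}. They prove finite-codimensional stability for the generalized Constantin--Lax--Majda model, in which $u_x$ is the Hilbert transform of $\omega$. We follow the same scheme of damping modulo compact terms and shooting. For $\alpha=\frac12$, Hou, Qin and Song \cite{HQS} prove global regularity for a class of data with our sign and with $\omega_0'(0)=0$. Thus the slope condition cannot simply be dropped from Theorem \ref{thm:all}.

Three further ideas are borrowed. Positivity of a nonlocal quadratic form through its Mellin symbol goes back to C\'ordoba, C\'ordoba and Fontelos \cite{CCF}. The quantity $\int\omega_x^2/|\omega|$ was used for the De Gregorio model by Lei, Liu and Ren \cite{LLR}. Contraction up to a shift is familiar from the stability theory of shocks \cite{Leger}.

Section \ref{sec:setup} introduces the profile and the basic identities. Sections \ref{sec:all}, \ref{sec:stable} and \ref{sec:univ} prove the three theorems in order. The appendix contains the Sobolev estimates.

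\section{Generalized SQG on $\R^2$}\label{sec:setup}

\subsection{The 1D reduction}
Throughout, $s=1-\alpha$, $w=-\omega$, $I=[-1,1]$, and $\|\cdot\|_q$ is the norm of $H^q(\R)$. For odd $w$ and $x>0$,
\[
u(x)=\int_0^\infty G(x,y)w(y)\dd y,\qquad G(x,y)=c_s\int_{|x-y|}^{x+y}r^{2s-2}\dd r,\qquad c_s=\frac{2^{1-2s}\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)} .
\]
Equivalently $u=G_0*w$ with $G_0(x)=c_s\int_{|x|}^1r^{2s-2}\dd r$. On a bounded interval we may multiply $G_0$ by a smooth even cutoff without changing $u$. Convolution with the truncated kernel is a Fourier multiplier $\sfK_0$ with a real even symbol of order $-2s$. The operator $\sfD=\partial_x\sfK_0$ is skew-adjoint of order $1-2s$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:lwp}
Every odd $w_0\in C_c^\infty(\R)$ generates a unique maximal smooth solution. It is odd and compactly supported, it depends continuously on $w_0$, and $w(X(a,t),t)=X_a(a,t)w_0(a)$, where $X$ is the flow of $u$. If $T<\infty$, then $\|w\|_{L^1}+\|w\|_p$ is unbounded on $[0,T)$ for every $p\ge\max(1,\frac32-2s)$.
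\end{lemma}

Let $f=w/x$ and $g=u/x$. On the half-line we use $z=\log x$ and $z'=\log y$. Integrals in $z$ or $z'$ are over $\R$ unless indicated. Equation \eqref{eq:1D} becomes
\begin{equation}\label{eq:f}
f_t=fg_z-gf_z,\qquad\text{and}\qquad (1/f)_t+(g/f)_z=0\quad\text{where }f>0 .
\end{equation}
For data in $\calC$ we have $f\ge0$ and $f(0,t)=1$. The velocity is
\[
g=Kf,\qquad Kh(x)=\int k(x,y)h(y)\dd z',\qquad k(x,y)=\frac{y^2}{x}G(x,y).
\]
Since $r^{2s-2}$ is convex,
\begin{equation}\label{eq:k}
k(x,y)\ge2c_s\,y^3\max(x,y)^{2s-3},\qquad k(0,y)=2c_sy^{2s}.
\end{equation}

The operator $K$ is $(-\Delta)^{-s}$ acting on radial functions in $\R^3$. Let $K_5$ be the same operator in $\R^5$. The Fourier transform of $h$ in $\R^3$ and that of $-h'/x$ in $\R^5$ agree up to a constant factor. Hence
\begin{equation}\label{eq:walk}
-x^{-1}\partial_xKh=K_5(-x^{-1}\partial_xh).
\end{equation}
In particular $S_0(z):=-\partial_zK\one_{\{x<1\}}$ is nonnegative and locally integrable. It is $O(e^{2z})$ for $z<-1$ and $O(e^{(2s-3)z})$ for $z>1$.

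\subsection{Properties of the profile}

\begin{proposition}\label{prop:profile}
There are $\kappa,\bar\gamma>0$ and an even Lipschitz function $\bar f$, with support $I$ and $\bar f(0)=1$, such that $K\bar f=\kappa\bar f+\bar\gamma$ on $I$. The function $\mu:=-\kappa^{-1}x\partial_xK\bar f$ is continuous, equals $-x\bar f'$ inside $I$, and satisfies
\begin{equation}\label{eq:mu}
\mu(x)\asymp x^2(1+|x|)^{2s-5}.
\end{equation}
Moreover $f_*=\bar f(\cdot/L_*)$ and $L_*=(2s\bar\gamma)^{-1/(2s)}$. As $s\to1$, we have $\kappa\to\pi^{-2}$ and $\bar f'/x\to f_1'/x$ uniformly on $(0,1)$, where $f_1(x)=\sin(\pi x)/(\pi x)$.
\end{proposition}

\begin{proof}
On $L^2$ of the unit ball of $\R^5$, the operator $K_5$ is compact and self-adjoint, with a positive kernel. Its largest eigenvalue $\kappa$ is therefore simple, with a positive radial eigenfunction $\phi$, and every nonnegative eigenfunction is a multiple of $\phi$. Iterating $K_5$ shows that $\phi$ is bounded. Hence $K_5\phi$ is continuous and comparable to $(1+|x|)^{2s-5}$. Put $\bar f(x)=\int_{|x|}^1y\phi(y)\dd y$ on $I$, normalized by $\bar f(0)=1$. Then \eqref{eq:walk} gives the first assertions, with $\bar\gamma=K\bar f(1)$.

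By the profile equation in \cite[Section 2.1]{HQSW}, $f_*$ is a positive multiple of $(Kf_*-\frac1{2s})_+$. By construction $-f_*'/x$ is bounded and nonnegative. By \eqref{eq:walk} it is an eigenfunction of $K_5$ on the ball of radius $L_*$. Thus $f_*=\bar f(\cdot/L_*)$ and $\bar\gamma L_*^{2s}=\frac1{2s}$.

As $s\to1$ the kernels of $K_5$ converge in $L^1_{\rm loc}$. The operators then converge in norm on continuous functions on the closed ball, so the simple leading eigenvalue and its eigenfunction converge. For $s=1$, the function $K(\one_If_1)-\pi^{-2}f_1$ is radial and harmonic in the unit ball of $\R^3$, hence constant. So $-f_1'/x>0$ is the leading eigenfunction.
\end{proof}

\subsection{Properties of the quadratic form $\calA$}
For even, Lipschitz, compactly supported $h$, define
\[
\calA(h):=-\int h\,\partial_zKh\dd z,\qquad \tilde h(\xi):=\int x^{s-i\xi}h\dd z .
\]

\begin{lemma}\label{lem:mellin}
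We have $-\int h_2\,\partial_zKh_1\dd z=\frac1{2\pi}\int a(\xi)\,\tilde h_1\overline{\tilde h_2}\dd\xi$, where
\[
a(\xi)=2^{1-2s}\,\frac{\Gamma(\frac{2-s-i\xi}2)\,\Gamma(\frac{3-s+i\xi}2)}{\Gamma(\frac{s-i\xi}2)\,\Gamma(\frac{3+s+i\xi}2)},\qquad
\re a(\xi)\ge\frac{s\,|a(\xi)|}{\sqrt{s^2+\xi^2}},\qquad |a(\xi)|\asymp\jb\xi^{1-2s}.
\]
The last bound is uniform for $s\in[\frac12,1]$. In particular $\calA\ge0$, and for $h\ge0$ and $L>0$,
\begin{equation}\label{eq:Atest}
\int\min(x,L)^{2s}h\dd z\le CL^s\calA(h)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $-x^{-s}\partial_zKh$ is the convolution in $z$ of $-x^sh_z$ with the integrable function $e^{-sz}S_0$. The multiplier is found from \eqref{eq:walk} and the classical formula
\[
K_5x^{-\beta}=4^{-s}\frac{\Gamma(\frac\beta2-s)\Gamma(\frac{5-\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac{5-\beta}2+s)}\,x^{2s-\beta},\qquad 2s<\re\beta<5,
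\]
at $\beta=2+s-i\xi$. Plancherel's theorem gives the identity, and Stirling's formula gives the size of $|a|$.

Let $\xi=2\zeta>0$. The function $\varrho(t):=\partial_t\arg\Gamma(t+i\zeta)=\sum_{n\ge0}\frac{\zeta}{(n+t)^2+\zeta^2}$ is positive and decreasing for $t>0$. Hence
\[
0\le-\arg a(\xi)=\int_{s/2}^{1-s/2}\varrho+\int_{(3-s)/2}^{(3+s)/2}\varrho\le\int_{s/2}^{1+s/2}\varrho=\arctan\frac\xi s .
\]
Since $a(-\xi)=\overline{a(\xi)}$, this proves the bound on $\re a$. It follows that $\calA(h)\ge c\|x^sh\|^2_{H^{-s}(\mathrm dz)}$. Pairing $x^sh$ with $e^{-s|z-\log L|}\in H^1$ gives \eqref{eq:Atest}.
\end{proof}

For a solution with data in $\calC$, write $\calA=\calA(f(t))$ and
\begin{gather*}
b=u_x(0,t)=2c_s\int x^{2s}f\dd z,\qquad m=\tfrac12\|\omega\|_{L^1}=\int x^2f\dd z,\\
R=\int(f-\one_{\{z<0\}})\dd z,\qquad J=\int_{\{f>0\}}\frac{f_z^2}{f}\dd z .
\end{gather*}
The integral $J$ is finite because $f_x^2\le2\|f_{xx}\|_{L^\infty}f$.

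\begin{lemma}\label{lem:id}
We have $R'=b-2\calA$, $(J+R)'\le b$, and
\[
m'=2c_s\int_0^\infty\!\!\int_0^\infty(x+y)^{2s-2}w(x)w(y)\dd x\dd y .
\]
\end{lemma}

\begin{proof}
Integration by parts in \eqref{eq:f} gives $R'=b+2\int fg_z\dd z$. Likewise $m'=2\int_0^\infty u_xw\dd x$. We have
\begin{equation}\label{eq:Gx}
G_x=c_s(x+y)^{2s-2}-c_s\operatorname{sgn}(x-y)|x-y|^{2s-2},
\end{equation}
and the antisymmetric part contributes nothing to $m'$.

The measure $\mathrm dz/f$ is transported by the flow, and $(\partial_t+g\partial_z)f_z=fg_{zz}$. So $J'=2\int f_zg_{zz}\dd z$, and
\[
\tfrac12J'-\calA=\int(f+f_z)(g_z+g_{zz})\dd z=\int_0^\infty w_xu_{xx}\dd x .
\]
Now $u_{xx}=G_0'*w_x$ with $w_x$ even. By the same antisymmetry, the last integral is $-c_s\int_0^\infty\int_0^\infty(x+y)^{2s-2}w_x(x)w_x(y)\dd x\dd y$. This is nonpositive, because $r^{2s-2}$ is the Laplace transform of a positive measure. Thus $J'\le2\calA$.
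\end{proof}

\section{Blow-up for all data in $\calC$}\label{sec:all}

\subsection{Roadmap for the proof}
We attach two length scales to the solution. The first, $e^\Lambda$, satisfies a Riccati inequality. The second, $\lambda$, measures the region in which $f$ is close to $1$. We show that $\lambda$ is comparable to $e^R$, then to $e^\Lambda$, and finally to $m^{1/2}$.

Let $x_0(t)$ be the first positive zero of $f$. It moves with the flow. For $\ell<\log x_0(t)$ and $\beta\in\{0,3\}$, put
\[
\delta=f-\one_{\{z<\ell\}},\qquad E=\delta^2/f,\qquad \calF_\beta(\ell,t)=\int x^{-\beta}E\dd z .
\]
Thus $E=f+1/f-2$ for $z<\ell$, and $E=f$ for $z>\ell$. On both sides \eqref{eq:f} gives $E_t+(gE)_z=2\delta g_z$. Since $\delta=O(x^2)$ at the origin, $\calF_\beta$ is $C^1$, and
\begin{equation}\label{eq:dF}
\begin{split}
\partial_\ell\calF_\beta&=e^{-\beta\ell}\big(1/f(e^\ell)-2\big),\\
\partial_t\calF_\beta&=2\int x^{-\beta}\delta g_z\dd z-\beta\int x^{-\beta}gE\dd z-g(e^\ell)\,\partial_\ell\calF_\beta .
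\end{split}
\end{equation}
For a small $\eps=\eps(\alpha)\in(0,\frac12)$, define
\[
\Lambda(t)=\max_\ell\big[\ell-\eps\calF_0(\ell,t)\big],\qquad \calW(t)=\min_\ell\big[\calF_3(\ell,t)+e^{-3\ell}\big],\qquad \lambda=\calW^{-1/3}.
\]
As $f$ is smooth and nonnegative, $f\le C(x_0-x)^2$ locally uniformly in time. So $\calF_\beta\to\infty$ as $\ell\to\log x_0$, and on compact time intervals the extremizers lie in a compact subset of $\{\ell<\log x_0(t)\}$. Consequently $\Lambda$ and $\calW$ are locally Lipschitz. For almost every $t$, their derivatives are obtained by differentiating in $t$ at a fixed extremizer. All differential inequalities below hold in this sense.

\subsection{Properties of $\Lambda$}

\begin{proposition}\label{prop:Lambda}
Let $\ell$ be a maximizer for $\Lambda(t)$. Write $b=b_1+b_2$, where $b_1$ and $b_2$ are the contributions of $z<\ell$ and $z>\ell$. If $\eps$ is small, then
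\[
\Lambda'\ge b_2+\eps b_1+ce^{2s\Lambda},\qquad c=c(\alpha)>0 .
\]
In particular $T<\infty$ and $e^{\Lambda}\le C\lambda_T$.
\end{proposition}

\begin{proof}
Let $N=2+1/\eps$. Maximality gives
\begin{equation}\label{eq:max}
f(e^\ell)=1/N,\qquad \int_{\ell_1}^\ell\frac{\mathrm dz}{f}\le N(\ell-\ell_1)\quad\text{for }\ell_1<\ell .
\end{equation}
By \eqref{eq:k}, $g(e^\ell)\ge b_2+g_1$, where $g_1=2c_se^{(2s-3)\ell}\int_{z<\ell}x^3f\dd z$. Hence \eqref{eq:dF} yields
\[
\Lambda'=\eps\big(Ng(e^\ell)-2b+2\calA\big)\ge b_2+\eps\,(Ng_1-2b_1+2\calA).
\]
By \eqref{eq:max} and Cauchy--Schwarz, $\int_{\ell-1}^\ell f\dd z\ge1/N$. So $Ng_1\ge c_1e^{2s\ell}$ with $c_1$ independent of $N$. Split $b_1$ at $\ell-M$ and apply \eqref{eq:Atest} to the inner part:
\[
3b_1\le Ce^{s(\ell-M)}\calA^{1/2}+3e^{3M}g_1\le2\calA+C_1e^{2s(\ell-M)}+3e^{3M}g_1 .
\]
Choose $M>0$ with $C_1e^{-2sM}\le c_1/4$, and then $\eps$ with $N\ge12e^{3M}$. This gives $3b_1\le2\calA+\frac12Ng_1$. The inequality follows because $\ell\ge\Lambda$. Finally $(e^{-2s\Lambda})'\le-2sc$, so $2sc\,(T-t)\le e^{-2s\Lambda(t)}$.
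\end{proof}

\subsection{Properties of $\lambda$}
A minimizer for $\calW$ satisfies $e^\ell\ge\lambda$. Therefore
\begin{equation}\label{eq:inner}
\int_{x<\lambda}\Big(\frac x\lambda\Big)^{-3}\frac{(f-1)^2}{f}\dd z\le1,\qquad \int_{x<\rho\lambda}|f-1|\dd z\le C\rho^{3/2}\quad(0<\rho\le1).
\end{equation}
The second bound follows from the first by Cauchy--Schwarz and $f\le2+E$.

\begin{proposition}\label{prop:lambda}
We have $\lambda'/\lambda\ge b-\calA-C\lambda^{2s}$, with $C=C(\alpha)$.
\end{proposition}

\begin{proof}
The inequality is invariant under the scaling $f\mapsto f(Lx,L^{-2s}t)$. So assume $\lambda=1$ at the time considered, and let $\ell\ge0$ be a minimizer. Let $\nu$ be the sum of $x^{-3}E\dd z$ and a point mass $e^{-3\ell}$ at $z=\ell$. It is a probability measure. Since $\partial_\ell\calF_3=3e^{-3\ell}$, \eqref{eq:dF} reads
\begin{equation}\label{eq:dW}
\calW'=-3\int g\dd\nu+2\int x^{-3}\delta\,\partial_zK\delta\dd z-2e^{2s\ell}\int x^{-3}\delta\,S_0(z-\ell)\dd z .
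\end{equation}
Put $Q=\int_{z>0}f\dd z$. We show that $\calW'\le-3b+C(1+Q)^2$. We use $|\delta|\le1+f$ and the following consequence of Cauchy--Schwarz:
\begin{equation}\label{eq:cs}
\int_{x<y}x^{-q}|\delta|\dd z\le C_q\,y^{3/2-q}\qquad(y\le1,\ q<\tfrac32).
\end{equation}

\emph{The third term.} Only the negative part $\delta_-$ contributes positively, and $\delta_-\le\one_{\{z<\ell\}}$. By the bounds on $S_0$, this term is at most $Ce^{(2s-2)\ell}\int x^{-1}\delta_-\dd z+Ce^{(2s-3)\ell}\le C$.

\emph{The second term.} Symmetrizing the principal value turns it into $\iint P(x,y)\delta(x)\delta(y)\dd z\dd z'$, with $P=x^{-2}\partial_xk(x,y)+y^{-2}\partial_yk(y,x)$. By \eqref{eq:Gx},
\[
\frac{P}{x^2y^2}=c_s|x^{-5}-y^{-5}|\,|x-y|^{2s-2}+c_s(x^{-5}+y^{-5})(x+y)^{2s-2}-(x^{-6}+y^{-6})G .
\]
We have $c_s|x-y|^{2s-1}=c_s(x+y)^{2s-1}+(1-2s)G$. So for $|z-z'|<1$,
\[
P=(3-10s)\frac G{xy}+O(x^{2s-3}),\qquad\text{and hence}\qquad |P|\le\frac{3G}{xy}+Cx^{2s-3}.
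\]
Here we used $|3-10s|\le3$ if $s\le\frac12$, and $G=O(x^{2s-1})$ if $s>\frac12$.

For $x<y$, the function $y^{-2s}k(x,y)$ is smooth and even in $x/y$, and $k(y,x)=(x/y)^3k(x,y)$. Thus $|P|\le Cx^{-1}y^{2s-2}$ for $z'>z+1$. The second term is therefore at most
\[
3\iint_{|z-z'|<1}\frac{G}{xy}|\delta(x)\delta(y)|\dd z\dd z'+C\iint_{x<y}x^{-1}y^{2s-2}|\delta(x)\delta(y)|\dd z\dd z' .
\]
In the last integral, the region $y<1$ contributes at most $C$, by \eqref{eq:cs} with $q=1$ and then $q=\frac32-2s$. The region $y>1$ contributes at most $C(1+Q)^2$.

\emph{The first term.} In $\int g\dd\nu=\iint k(x,y)f(y)\dd z'\dd\nu(z)$ we keep two regions. Since $Ef=\delta^2$,
\[
x^{-3}k(x,y)E(x)f(y)+y^{-3}k(y,x)E(y)f(x)\ge\frac{2G}{xy}|\delta(x)\delta(y)| .
\]
So the region $|z-z'|<1$ absorbs the singular part of the second term. By \eqref{eq:k}, the region $z'\ge z+1$ contributes at least
\[
b-2c_s\int y^{2s}f(y)\,\nu\big((z'-1,\infty)\big)\dd z' .
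\]
For $z_1\ge0$ we have
\[
\nu((z_1,\infty))\le e^{-3z_1}+\int_{z>z_1}x^{-3}f\dd z\le e^{-3z_1}(1+Q).
\]
This is clear if $z_1\ge\ell$, and for $z_1<\ell$ it expresses the minimality of $\ell$. The subtracted integral is thus at most $C(1+Q)^2$.

This proves $\calW'\le-3b+C(1+Q)^2$. By $f\le2+E$ and \eqref{eq:Atest},
\[
Q\le2M+e^{3M}+Ce^{-sM}\calA^{1/2}\qquad\text{for every }M>0 .
\]
Taking $M$ large gives $\calW'\le-3b+3\calA+C$. Finally $\lambda'=-\calW'/3$ when $\lambda=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Constants may now depend on $\omega_0$. We know that $T<\infty$.

\emph{Step 1: comparison of $e^R$, $\lambda$ and $e^\Lambda$.} Let $Q=\int_{x>\lambda}f\dd z$. By \eqref{eq:inner}, $R-\log\lambda=Q+O(1)$. Lemma \ref{lem:id}, Proposition \ref{prop:lambda} and \eqref{eq:Atest} give
\[
(R-\log\lambda)'\le C\lambda^{2s}-\calA\le\lambda^{2s}(C-cQ^2).
\]
The right side is negative when $R-\log\lambda$ is large. Hence
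\begin{equation}\label{eq:Q}
Q\le C,\qquad R=\log\lambda+O(1).
\end{equation}
It follows that $\calF_0(\log\lambda,t)\le C$, so $\Lambda\ge\log\lambda-C$. If a maximizer $\ell$ for $\Lambda$ exceeds $\log\lambda$, then \eqref{eq:max} and Cauchy--Schwarz give $\ell-\log\lambda\le NQ$. Since $\Lambda\le\ell$, both $\Lambda$ and $\ell$ equal $\log\lambda+O(1)$.

\emph{Step 2: the mass.} Let $m_1=\int_{z<\ell}x^2f\dd z$, so that $m_1\le Ce^{2\Lambda}$. In the formula for $m'$, pairs with at least one point below $e^\ell$ contribute at most $2m_1b$. The other pairs contribute at most $mb_2$. By Proposition \ref{prop:Lambda},
\[
(\log m-2\Lambda)'\le2b\,m_1/m-b_2-2\eps b_1\le2b\,(m_1/m-\eps).
\]
This is negative when $me^{-2\Lambda}$ is large, so $m\le C\lambda^2$. Splitting $b$ at $x=\lambda$ gives $b\le C\lambda^{2s}$. By \eqref{eq:inner}, $\int_{\lambda/e<x<\lambda}f^{-1}\dd z\le3$, which gives the reverse bounds. Thus
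\begin{equation}\label{eq:scales}
m\asymp\lambda^2,\qquad b\asymp\lambda^{2s},\qquad \lambda\le C\lambda_T .
\end{equation}
This proves the upper bounds for all $\alpha$.

\emph{Step 3: the lower bounds.} Suppose that $m$ is unbounded. Since $\Lambda$ increases, $\Lambda\to\infty$ and $R\to\infty$ as $t\to T$. From $R'\le b\le Ce^{2sR}$ we get $e^{-2sR}\le C(T-t)$. So $\lambda\asymp\lambda_T$, and (1)--(3) follow from \eqref{eq:scales} and \eqref{eq:inner}.

\emph{Step 4: $m$ is unbounded if $\alpha\le\frac34$.} Since $R\ge\Lambda(0)-C$, Lemma \ref{lem:id} gives
\begin{equation}\label{eq:J}
J(t)\le C+\int_0^tb .
\end{equation}
Let $A(z)$ be the integral of $f$ over $[z,z+1]$. By \eqref{eq:inner} and \eqref{eq:scales}, $A\le C\min(1,\lambda/x)^2$. Therefore
\[
f\le A+\sqrt{AJ}\le C(1+\sqrt J)\min(1,\lambda/x),\qquad \int_0^\infty w_x^2\dd x\le2\int_0^\infty f^2\dd x+2\|w\|_{L^\infty}J .
\]
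If $m$ were bounded, then so would be $\lambda$, $b$, $J$ and $\|w\|_{H^1}$. For $s\ge\frac14$ this contradicts Lemma \ref{lem:lwp}. \qed

\section{Smooth solutions with profile $f_*$}\label{sec:stable}

\subsection{Dynamic rescaling}
Consider a smooth solution whose initial support lies in $[-L_*,L_*]$, with $f(0,0)=1$. No sign condition is needed. Let
\[
L(t)=X(L_*,t),\qquad \frac{\mathrm d\tau}{\mathrm dt}=L^{2s},\qquad f(x,t)=F(x/L,\tau),\qquad \tau(0)=0 .
\]
Then $F$ is supported in $I$, and
\begin{equation}\label{eq:resc}
F_\tau=xF\,\partial_xKF-x(KF-\gamma)F_x,\qquad \gamma=\partial_\tau\log L=KF(1).
\end{equation}
In this section $\delta=F-\bar f$ and $\psi=K\delta-K\delta(1)$. Let $\sigma_0=\max(0,\frac12-2s)$. For $\sigma\in(\sigma_0,\frac12)$, let $X_\sigma$ be the space of even functions in $H^{1+\sigma}(\R)$ that are supported in $I$ and vanish at $0$. Call $\delta\in X_\sigma$ \emph{admissible} if $\bar f+\delta$ is smooth. Velocities matter only near $I$, so we tacitly multiply them by a cutoff equal to $1$ on $[-2,2]$.

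Let $\sfK_1$ be convolution with the truncation of $xG_0$. It has order $-2s-1$, and $K\delta=\sfK_0\delta-x^{-1}\sfK_1\delta$. Hence
\[
x\psi_x=x\sfD\delta+\sfB\delta,\qquad \sfB\delta:=x^{-1}\sfK_1\delta-\partial_x\sfK_1\delta .
\]
As $\sfK_1\delta$ is odd, Lemma \ref{lem:sob}(b) gives
\begin{equation}\label{eq:gain}
\|\psi\|_{q+2s}+\|\sfB\delta\|_{q+2s}\le C\|\delta\|_q\qquad(q>\sigma_0).
\end{equation}
With $V=x(K\bar f-\bar\gamma+\psi)$ and $W=xF$, equation \eqref{eq:resc} becomes
\begin{equation}\label{eq:delta}
\delta_\tau=-V\delta_x-\kappa\mu\delta+W\sfD\delta+F\sfB\delta+\one_I\mu\psi .
\end{equation}
Its quadratic part is $x(\psi_x\delta-\psi\delta_x)$.

\subsection{Regularity of the profile at the corner}

\begin{lemma}\label{lem:reg}
We have $\bar f\in H^{1+\sigma}$ for all $\sigma<\frac12$. For some $r>\frac12$, we have $K\bar f\in H^{r+1}_{\rm loc}$ and $n:=(1-x^2)\mu_x\in H^r_{\rm loc}$. Moreover $n(\pm1)=0$.
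\end{lemma}

\begin{proof}
Let $\bar w=x\bar f$ and $\bar u=\sfK_0\bar w$, so that $\kappa\bar w_x=\one_I(\bar u_x-\bar\gamma)$. Starting from $\bar w_x\in L^2$ and iterating Lemma \ref{lem:sob}(a), we get $\bar w_x\in H^\sigma$ for all $\sigma<\frac12$. So $\bar u_x\in H^r$ for any fixed $r\in(\frac12,1)$ with $r<\frac12+2s$.

The distribution $h=(1-x^2)\bar w_{xx}$ satisfies
\[
\kappa h=\one_I(1-x^2)\bar u_{xx}\in H^{r-1},\qquad (1-x^2)\bar u_{xx}=\sfK_0h+[1-x^2,\sfK_0]\bar w_{xx}.
\]
The commutator has order $-2s-1$, so the last term is in $H^r_{\rm loc}$. The same iteration gives $h\in H^\sigma$ for all $\sigma<\frac12$. Hence $(1-x^2)\bar u_{xx}\in H^r_{\rm loc}$.

In particular $\bar u\in H^{r+2}$ near $0$, so $K\bar f=\bar u/x\in H^{r+1}_{\rm loc}$. The claims on $\bar f$ and $n$ follow from $\kappa\bar f_x=\one_I\partial_xK\bar f$ and $\kappa\mu=K\bar f-\bar u_x$. Finally, $n$ is continuous and $\mu$ is bounded, which forces $n(\pm1)=0$.
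\end{proof}

By dilating, mollifying and normalizing $\bar f+\delta$, we see that admissible functions are dense in $X_\sigma$.

\subsection{Energy estimates}

\begin{proposition}\label{prop:LY}
Let $\sigma\in(\sigma_0,\frac12)$. There are $\eps_0,\nu_0,C>0$ such that a solution with admissible data remains smooth as long as $\|\delta\|_{1+\sigma}\le\eps_0$, and satisfies during that time
\begin{equation}\label{eq:LY}
\|\delta(\tau)\|_{1+\sigma}\le Ce^{-\nu_0\tau}\|\delta_0\|_{1+\sigma}+Ce^{C\tau}\|\delta_0\|_\sigma .
\end{equation}
The linearization of \eqref{eq:delta} at $\delta=0$ defines a semigroup $S(\tau)$ on $X_\sigma$ that also satisfies \eqref{eq:LY}. For each $\tau_0$ and all sufficiently small admissible $\delta_0$,
\begin{equation}\label{eq:diff}
\|\delta(\tau_0)-S(\tau_0)\delta_0\|_\sigma\le C(\tau_0)\|\delta_0\|_{1+\sigma}^2 .
\end{equation}
\end{proposition}

\begin{proof}
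Smoothness persists by Lemma \ref{lem:lwp}, since $1+\sigma>\frac32-2s$. Decrease $r>\frac12$ so that $r\le\sigma+2s$. Then $V$ is bounded in $H^{r+1}$ and $W$ is bounded in $H^{1+\sigma}$. Applying Lemma \ref{lem:comm} and \eqref{eq:gain} to \eqref{eq:delta} gives
\begin{equation}\label{eq:low}
\partial_\tau\|\delta\|_\sigma^2\le C\|\delta\|_\sigma^2 .
\end{equation}

The derivative $h=\delta_x$ solves
\[
h_\tau=-Vh_x-(\kappa\mu+V_x)h+W\sfD h+\mathcal R,\qquad
\mathcal R=-\kappa\mu_x\delta+W_x\sfD\delta+(F\sfB\delta)_x+\one_I(\mu\psi)_x .
\]
No boundary terms appear, because $\psi(\pm1)=0$. We claim that for every $\eta>0$,
\begin{equation}\label{eq:R}
\|\mathcal R\|_\sigma\le\eta\|\delta\|_{1+\sigma}+C_\eta\|\delta\|_\sigma .
\end{equation}
Take $\sigma'\in(\sigma_0,\sigma)$, and write $\mu_x\psi=n\psi/(1-x^2)$. By \eqref{eq:gain} and Lemma \ref{lem:sob}, the last three terms of $\mathcal R$ are bounded in $H^\sigma$ by $C\|\delta\|_{1+\sigma'}$, and we interpolate. In the first term, $\mu_x\delta=(\one_In)\,\delta/(1-x^2)$. Since $n(\pm1)=0$, the function $\one_In$ is a limit in $H^r$ of functions in $C_c^\infty(-1,1)$. This proves \eqref{eq:R}.

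Lemma \ref{lem:comm} now gives
\[
\tfrac12\partial_\tau\|h\|_\sigma^2\le\int U\,|\jb{\partial_x}^\sigma h|^2\dd x+\eta\|\delta\|_{1+\sigma}^2+C_\eta\|\delta\|_\sigma^2,\qquad U=-\kappa\mu-(\tfrac12+\sigma)V_x .
\]
For $\delta=0$ and $x\in I$, we have $V_x=\kappa(\bar f-\mu)$, and therefore
\[
U=-\kappa\big[(\tfrac12-\sigma)\mu+(\tfrac12+\sigma)\bar f\big]<0 .
\]
So for small $\eps_0$, $U$ has a negative upper bound on a fixed neighborhood of $I$. Outside that neighborhood, the $L^2$ norm of $\jb{\partial_x}^\sigma h$ is at most $C\|h\|_{L^2}$, since $h$ is supported in $I$. After interpolation,
\[
\partial_\tau\|h\|_\sigma^2\le-2\nu_0\|h\|_\sigma^2+C\|\delta\|_\sigma^2 .
\]
Together with \eqref{eq:low}, this proves \eqref{eq:LY}.

Given $\delta_0\in X_\sigma$, choose admissible $\delta_0^{(j)}$ with $j\delta^{(j)}_0\to\delta_0$. On bounded time intervals, the functions $j\delta^{(j)}$ are bounded in $X_\sigma$, and their time derivatives are bounded in $H^\sigma$. The quadratic part of \eqref{eq:delta} is $O(\|\delta\|_{1+\sigma}^2)$ in $H^\sigma$. So a subsequence converges to a solution of the linearized equation, and the limit inherits \eqref{eq:LY}. The estimate \eqref{eq:low} holds for the linearized equation too, which gives uniqueness. With the quadratic part as a forcing term, it also gives \eqref{eq:diff}.
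\end{proof}

\subsection{Proof of Theorem \ref{thm:stable} by a fixed-point method}
Fix $\sigma_0<\sigma'<\sigma<\frac12$, and put $p=1+\sigma$, $X=X_\sigma$, $Y=X_{\sigma'}$. Choose $\tau_0$ so that $Ce^{-\nu_0\tau_0}\le\frac14$ in \eqref{eq:LY} for both exponents. Write
\[
S=S(\tau_0),\qquad \delta_n=\delta(n\tau_0),\qquad \delta_{n+1}=S\delta_n+\calN(\delta_n).
\]
Interpolating \eqref{eq:diff} with \eqref{eq:LY}, we obtain for small admissible $\delta_n$
\begin{equation}\label{eq:disc}
\|\delta_{n+1}\|_X\le\tfrac14\|\delta_n\|_X+C\|\delta_n\|_Y,\qquad \|\calN(\delta_n)\|_Y\le C\|\delta_n\|_X^{1+\vartheta},\qquad \vartheta=\sigma-\sigma' .
\end{equation}

We also have $\|S^nh\|_Y\le4^{-n}\|h\|_Y+C_n\|h\|_{\sigma'}$, and $Y$ embeds compactly in $H^{\sigma'}$. By Hennion's theorem \cite{Hennion}, these two facts imply that the essential spectral radius of $S$ on $Y$ is at most $\frac14$. So there are $\frac12<\rho_-<\rho<\rho_+<1$ and a spectral projection $\Pi$ of finite rank with
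\[
\|S^n(1-\Pi)\|\le C\rho_-^n,\qquad \|S^{-n}\Pi\|\le C\rho_+^{-n}\qquad(n\ge0).
\]
By density, there is a subspace $\calE_0\subset Y\cap C_c^\infty(-1,1)$ that $\Pi$ maps bijectively onto $\Pi Y$.

Let $\delta^\flat=f^\flat(L_*\,\cdot)-\bar f$. This function is admissible, and its norm in $X$ is comparable to $\eps>0$. For $v\in\Pi Y$ with $\|v\|_Y\le\eps$, let $\delta_0$ be the element of $\delta^\flat+\calE_0$ with $\Pi\delta_0=v$. Then $\|\delta_0\|_X\le C\eps$.

\emph{Claim.} For $A$ large and then $\eps$ small, if $\|\Pi\delta_k\|_Y\le3\eps\rho^k$ for all $k\le n$, then $\|\delta_k\|_X\le A\eps\rho^k$ for all $k\le n+1$.

Indeed, suppose the conclusion holds up to some $k\le n$. By Duhamel's formula,
\[
\|(1-\Pi)\delta_k\|_Y\le C\eps\rho_-^k+C\sum_{j<k}\rho_-^{k-1-j}(A\eps\rho^j)^{1+\vartheta}\le C_1\eps\rho^k ,
\]
where $C_1$ does not depend on $A$ if $\eps$ is small. Then \eqref{eq:disc} gives
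\[
\|\delta_{k+1}\|_X\le\big(\tfrac14A+C(C_1+3)\big)\eps\rho^k\le A\eps\rho^{k+1}.
\]
This proves the claim.

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_n=\prod_{k\le n}\chi(\|\Pi\delta_k\|_Y/\eps\rho^k)$, with the convention that $\chi_n=0$ once a factor vanishes. Define
\[
\Phi(v)=-\sum_{n\ge0}\chi_n\,S^{-n-1}\Pi\calN(\delta_n).
\]
By the claim and Lemma \ref{lem:lwp}, $\Phi$ is continuous and $\|\Phi(v)\|_Y\le C(A\eps)^{1+\vartheta}\le\eps$. Brouwer's theorem gives a fixed point $v$. For this $v$, if $\chi_k=1$ for all $k<n$, then
\[
\Pi\delta_n=-\sum_{k\ge n}\chi_k\,S^{n-1-k}\Pi\calN(\delta_k),\qquad \|\Pi\delta_n\|_Y\le C(A\eps\rho^n)^{1+\vartheta}\le\eps\rho^n .
\]
So $\chi_n=1$. By induction, $\|\delta_n\|_X\le A\eps\rho^n$ for all $n$. By \eqref{eq:LY}, $\|\delta(\tau)\|_X\le C\eps e^{-\nu_1\tau}$ for some $\nu_1>0$.

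It remains to return to the original variables. We have $\gamma=\bar\gamma+O(e^{-\nu_1\tau})$. Hence $L\asymp e^{\bar\gamma\tau}$, and
\[
T-t=\int_\tau^\infty L^{-2s}\dd\tau'=\frac{1+O(e^{-\nu_1\tau})}{2s\bar\gamma\,L^{2s}} .
\]
Thus $L=L_*\lambda_T\,(1+O(e^{-\nu_1\tau}))$. Since $\bar f$ is Lipschitz with compact support, \eqref{eq:conv} follows with $\nu=\nu_1/(2s\bar\gamma)$. The space $\calE$ is the dilate of $\calE_0$.

For the last assertion, take for $f^\flat\ge0$ a normalized mollification of a slight contraction of $f_*$. The elements of $\calE$ are supported in a fixed compact set on which $f_*>0$. So $f^\flat+e\ge0$ when $\eps$ is small. \qed

\section{Universality of the profile for small $\alpha$}\label{sec:univ}

\subsection{A functional inequality}

\begin{proposition}\label{prop:ineq}
There is $\alpha_0\in(0,\frac16]$ such that the following holds for $\alpha\le\alpha_0$. Let $f$ be even, Lipschitz, compactly supported, nonnegative, and positive on $I$. Assume $f(0)=1$ and $\int\mu\bar f/f\dd z=1$. Then
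\[
\calI(f):=\calA(f)-Kf(0)+\int\frac{\mu\bar f}{f}\,Kf\dd z\ \ge\ \frac1{100}\,\calD,\qquad \calD:=\int\mu\,\frac{(f-\bar f)^2}{f}\dd z .
\]
\end{proposition}

\begin{proof}
Let $\delta=f-\bar f$, $q(z)=\int_z^\infty\mu\bar f/f\dd z'$ and $\Sigma=q-\bar f$. The function $\Sigma$ vanishes at $z=-\infty$ and for $z\ge0$. For $z<0$ we have $\Sigma_z=\mu\delta/f$. Integration by parts gives
\[
\calI=-\int(f-q)\,\partial_zKf\dd z,\qquad \int\mu\Sigma\dd z=\int\frac{\mu\bar f\delta}{f}\dd z .
\]
Since $-\partial_zK\bar f=\kappa\mu$, Lemma \ref{lem:mellin} yields
\begin{equation}\label{eq:I}
\calI=\kappa\calD-\int(\delta-\Sigma)\,\partial_zK\delta\dd z\ \ge\ \kappa\calD-\frac1{2\pi}\int\frac{|a|^2}{4\re a}\,|\tilde\Sigma|^2\dd\xi .
\end{equation}
At $s=1$ we have $a=1/(2+i\xi)$, so $|a|^2/(4\re a)=\frac18$. For $s\ge\frac12$, Lemma \ref{lem:mellin} bounds this quotient by $C\jb\xi^{2-2s}$. Hence, as $s\to1$,
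\begin{equation}\label{eq:symb}
\frac{|a|^2}{4\re a}\le\frac18+o(1)\jb\xi^{1/2}\qquad\text{uniformly in }\xi .
\end{equation}

To estimate $\Sigma$, use $p=\bar f\in(0,1)$ as the coordinate on $z<0$. Then $q$ increases from $0$ to $1$, and
\[
\int_0^1p\,\frac{(q_p-1)^2}{q_p}\dd p\le\calD .
\]
Let $q^+=\max(q,p)$, $q^-=\min(q,p)$ and $\Sigma^\pm=q^\pm-p$. Let $\calD^\pm$ be the last integral with $q^\pm$ in place of $q$, so that $\calD^++\calD^-\le\calD$. Put $j^+=(1-q^+_p)_+$ and $j^-=|1-q^-_p|$. Then
\begin{equation}\label{eq:Sigma}
|\Sigma^\pm(p)|\le\int_p^1j^\pm .
\end{equation}

Suppose that $\varpi\ge0$ and $\varpi^2/p\le\Omega$, where $\Omega(p)$ is non-increasing. We claim that
\begin{equation}\label{eq:hardy}
\Big(\int_0^1\varpi\,j^\pm\dd p\Big)^2\le\calD^\pm\int_0^1\Omega\dd p .
\end{equation}
For $j^+$ this is Cauchy--Schwarz, as $(j^+)^2\le(q_p^+-1)^2/q^+_p$. For $j^-$, Cauchy--Schwarz gives the bound $\calD^-\int\Omega\dd q^-$. Moreover $\int\Omega\dd q^-\le\int\Omega\dd p$, because $q^-\le p$ and $\Omega$ is non-increasing.

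First take $\varpi^2=\int_z^0e^{2sz'}\dd z'\le(1-x^2)/(2s)$. The function
\[
\frac{1-x^2}{f_1(x)}=\prod_{n\ge2}\Big(1-\frac{x^2}{n^2}\Big)^{-1}
\]
increases in $x$. By Proposition \ref{prop:profile}, we may therefore take $\Omega=(1+o(1))(1-x^2)/(2f_1)$, and
\[
\int_0^1\Omega\dd p\ \longrightarrow\ \int_0^1x\log\frac{\pi x}{\sin\pi x}\dd x=\frac12\Big(\log2\pi-\frac12\Big)<0.67 .
\]
The functions $\Sigma^\pm$ have disjoint supports. So \eqref{eq:Sigma}, Minkowski's inequality and \eqref{eq:hardy} give
\begin{equation}\label{eq:L2}
\|x^s\Sigma\|^2_{L^2(\mathrm dz)}\le0.67\,\calD\qquad\text{for $s$ near }1 .
\end{equation}

Next take $\varpi=p^{1/4}$ and $\Omega=p^{-1/2}$. We have $\Sigma=\int\one_{[z_1,0]}\dd\Sigma(z_1)$, and
\[
\|x^s\one_{[z_1,0]}\|_{H^{1/4}(\mathrm dz)}\le C\min(1,|z_1|)^{1/4}\le C\bar f(e^{z_1})^{1/4}.
\]
Since $\int p^{1/4}\Sigma^+_p\dd p=-\frac14\int p^{-3/4}\Sigma^+\dd p\le0$, we also have $\int p^{1/4}|\Sigma_p^+|\dd p\le2\int p^{1/4}j^+\dd p$. Thus \eqref{eq:hardy} gives
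\begin{equation}\label{eq:H14}
\|x^s\Sigma\|^2_{H^{1/4}(\mathrm dz)}\le C\calD,
\end{equation}
uniformly for $s$ near $1$.

Combining \eqref{eq:I}, \eqref{eq:symb}, \eqref{eq:L2} and \eqref{eq:H14}, we find $\calI\ge(\pi^{-2}-\frac{0.67}8-o(1))\calD$. Finally $\pi^{-2}-\frac{0.67}8>0.017$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}
Let $\alpha\le\alpha_0$ and $\omega_0\in\calC$. By Section \ref{sec:all}, $\lambda\asymp\lambda_T$, and \eqref{eq:inner}, \eqref{eq:Q}, \eqref{eq:scales} and \eqref{eq:J} hold. Put $\varsigma=1+\log\frac T{T-t}$, so that $J\le C\varsigma$.

\emph{Step 1: the Lyapunov functional.} Define
\[
\calH(t)=\min_{0<L<x_0(t)}\int\frac{(f(x,t)-\bar f(x/L))^2}{f(x,t)}\dd z .
\]
Write $F(x)=f(Lx,t)$. The derivative of the integral in $\log L$ is $2\int\mu\bar f/F\dd z-2$. It tends to $+\infty$ as $L\to x_0$, because $f\le C(x_0-x)^2$. The integral itself tends to $+\infty$ as $L\to0$. So the minimum is attained in the interior, and $\calH$ is locally Lipschitz as in Section \ref{sec:all}.

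Let $L=L(t)$ be a minimizer. Then $F$ satisfies the hypotheses of Proposition \ref{prop:ineq}. We expand the square and use \eqref{eq:f} and Lemma \ref{lem:id}. This gives
\begin{equation}\label{eq:dH}
\calH'=2b-2\calA-2L^{2s}\int\frac{\mu\bar f}{F}KF\dd z=-2L^{2s}\,\calI(F)\le-\tfrac1{50}L^{2s}\calD,
\end{equation}
where $\calD=\int\mu E\dd z$, $E=\delta^2/F$ and $\delta=F-\bar f$. In particular $\calH$ is bounded.

\emph{Step 2: decay of $\calH$.} If $L\le\lambda$, then \eqref{eq:inner} gives $\calH\ge\int_{L<x<\lambda}f\dd z\ge\log(\lambda/L)-C$. If $L\ge2\lambda$, we use $(f-h)^2/f\ge2h-3f$ and \eqref{eq:Q} to get $\calH\ge2\bar f(\frac12)\log\frac L{2\lambda}-C$. Hence $L\asymp\lambda$.

Since $1-\bar f\le Cx^2$, the bounds \eqref{eq:inner} and \eqref{eq:scales} now imply
\begin{equation}\label{eq:tight}
\int_{x<1}x^{-3}E\dd z+\int_{x>1}x^2E\dd z\le C .
\end{equation}
By \eqref{eq:mu} and $s\ge\frac56$, we have $\mu\ge c\min(x^2,x^{-4/3})$. H\"older's inequality on $x<1$ and on $x>1$ therefore gives $\calH\le C\calD^{3/5}$. So \eqref{eq:dH} implies $\calH'\le-c\,\calH^{5/3}/(T-t)$, and
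\[
\calH\le C\varsigma^{-3/2}.
\]

\emph{Step 3: uniform convergence.} Since $|\delta|\le1+F$,
\[
\sup\frac{\delta^2}{1+F}\le\int\frac{|\delta|\,(3|F_z|+2|\bar f_z|)}{1+F}\dd z\le C\sqrt{\calH(1+J)}\le C\varsigma^{-1/4}.
\]
As $1+F\le2+|\delta|$, it follows that $\|\delta\|_{L^\infty}\to0$. Together with \eqref{eq:tight}, this gives $\int(1+x^{2s})|\delta|\dd z\to0$.

\emph{Step 4: the scale.} For $s\ge\frac12$ the symbol $a$ is bounded, so $\calA(F)\to\calA(\bar f)=\kappa/2$. Also $KF(0)\to\kappa+\bar\gamma$. Let $\bar R$ be the value of $R$ for $\bar f$, and put $\tilde L=e^{R-\bar R}$. Then $\tilde L/L\to1$, and
\[
\tilde L'/\tilde L=b-2\calA=(\bar\gamma+o(1))\,\tilde L^{2s}.
\]
Integrating from $t$ to $T$ gives $\tilde L^{-2s}=(2s\bar\gamma+o(1))(T-t)$. Thus $L/(L_*\lambda_T)\to1$, and Step 3 completes the proof. \qed

\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{lem:sob}
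(a) For $|\sigma|<\frac12$ and $r>\frac12$, multiplication by $\one_I$ and multiplication by a function in $H^r$ are bounded on $H^\sigma$.

(b) If $q\ge0$, $h\in H^{q+1}$ and $h(x_1)=0$, then $\|h/(x-x_1)\|_q\le C\|h\|_{q+1}$.
\end{lemma}

Part (a) is classical \cite{Str}. Part (b) follows from $h(x)/x=\int_0^1h'(tx)\dd t$ and $\|h'(t\,\cdot)\|_q\le t^{-1/2}\|h'\|_q$ for $t\le1$.

\begin{lemma}\label{lem:comm}
Let $\max(0,\frac12-2s)<\sigma<\frac12<r$. There is $\eta>0$ such that for real functions $V,M,W,h$,
\[
\jb{-Vh_x+Mh+W\sfD h,\,h}_{H^\sigma}=\int\big[(\tfrac12-\sigma)V_x+M\big]\,|\jb{\partial_x}^\sigma h|^2\dd x+\mathrm{Err},
\]
where $|\mathrm{Err}|\le C(\|V\|_{r+1}+\|M\|_r+\|W\|_{1+\sigma})\|h\|_{\sigma-\eta}\|h\|_\sigma$.
\end{lemma}

If $h$ is only in $H^\sigma$, the pairing means the limit of the pairings with $\jb{\eps\partial_x}^{-2}h$ as $\eps\to0$. This is the sense needed in the energy estimates.

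\begin{proof}
Let $\xi_0$ be the frequency of the coefficient and $\xi_1,\xi_2$ those of $h$, with $\xi_0+\xi_1+\xi_2=0$. After symmetrization we may assume $|\xi_1|\le|\xi_2|$. Put $n=\jb{\xi_1}$ and $N=\jb{\xi_2}$, and let $d$ be the odd symbol of $\sfD$. The symbols of the three error terms are
\begin{gather*}
m_V=-\tfrac i2(\xi_1N^{2\sigma}+\xi_2n^{2\sigma})-i(\tfrac12-\sigma)\xi_0n^\sigma N^\sigma,\\
m_M=\tfrac12(N^\sigma-n^\sigma)^2,\qquad m_W=\tfrac12\big(d(\xi_1)N^{2\sigma}+d(\xi_2)n^{2\sigma}\big).
\end{gather*}
If $|\xi_0|\le|\xi_1|$, then $n\asymp N$, and Taylor's formula gives
\[
|m_V|\lesssim\jb{\xi_0}^2N^{2\sigma-1},\qquad |m_M|\lesssim\jb{\xi_0}N^{2\sigma-1},\qquad |m_W|\lesssim\jb{\xi_0}N^{2\sigma-2s}.
\]
If $|\xi_0|>|\xi_1|$, then $\jb{\xi_0}\asymp N$, and
\[
|m_V|\lesssim N^{1+\sigma}n^\sigma,\qquad |m_M|\lesssim N^{2\sigma},\qquad |m_W|\lesssim n^{1-2s}N^{2\sigma}+N^{1-2s}n^{2\sigma}.
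\]
Take $0<2\eta\le\min(r-\frac12,\sigma+2s-\frac12,\frac12)$. In both regions, each symbol is at most
\[
C\jb{\xi_0}^{q}\,n^\sigma N^{\sigma-\eta}\min(\jb{\xi_0},n)^{-1/2-\eta},
\]
with $q=r+1$, $r$ and $1+\sigma$ respectively. The estimate follows from Young's inequality, with the lowest frequency placed in $L^1$.

When the factor $\jb{\eps\xi}^{-2}$ is inserted, the full symmetrized symbols obey the same bound with $N^\sigma$ in place of $N^{\sigma-\eta}$, uniformly in $\eps$. So the limit exists by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lwp}]
While the support stays in a fixed interval, we may take $u=\sfK_0w$. Let $\varkappa_j$ be the symbol of $\sfK_0$ at $\xi_j$, and let $n\ge3$. Up to a constant factor, the symmetrized symbol of $\jb{u_xw-uw_x,w}_{H^n}$ is the cyclic sum of
\[
\jb{\xi_3}^{2n}(\varkappa_1-\varkappa_2)(\xi_1-\xi_2),\qquad \xi_1+\xi_2+\xi_3=0 .
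\]
Let $|\xi_1|$ be the smallest frequency. By the mean value theorem, the two terms containing $\varkappa_1$ cancel up to $O(\jb{\xi_1}^{1-2s}\jb{\xi_2}^{2n})$. The third term obeys the same bound. Hence
\begin{equation}\label{eq:bkm}
\partial_t\|w\|_n^2\le C_n\,\|\jb\xi^{1-2s}\hat w\|_{L^1}\|w\|_n^2 .
\end{equation}
This also holds for the Galerkin approximations, and gives local existence. The difference of two solutions satisfies a Gronwall inequality in $L^2$, because $\sfD$ is skew-adjoint and $[w,\sfD]$ is bounded on $L^2$. This gives uniqueness and, by interpolation, continuous dependence. The Lagrangian formula follows from the equation. It shows that the support moves with the flow, so the truncation is harmless for a short time.

Suppose that $T<\infty$ and that $\|w\|_{L^1}+\|w\|_p$ is bounded. From the formula for $G$,
\[
|u(x)|\le C\|w\|_{L^\infty}+C|x|\,\|w\|_{L^1},
\]
so the support stays bounded. Moreover $\|\jb\xi^{1-2s}\hat w\|_{L^1}\le C(1+\|w\|_p)\log(2+\|w\|_n)$. By \eqref{eq:bkm}, all $H^n$ norms stay bounded. The solution then extends past $T$, a contradiction.
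\end{proof}

\end{document}
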